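\documentclass[12pt,centertags,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\mc}{{\mathbb C}}
\newcommand{\md}{{\mathbb D}}
\newcommand{\mt}{{\mathbb T}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\sch}{\mathcal{S}}
\newcommand{\res}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[From resolvent growth to eigenvalues and zeros]{From resolvent growth to bounds on eigenvalues and zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hansmann's eigenvalue inequality for Schatten class perturbations remains true, for large exponents, when the numerical range condition is replaced by linear growth of the resolvent. The threshold exponent is determined up to an absolute factor. For trace class perturbations of Kreiss bounded operators we find the critical exponents exactly.
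\end{abstract}

\maketitle

\section{Introduction}

Our goal is to find out how well the size of the resolvent of a Hilbert space operator controls the eigenvalues of its perturbations. We consider bounded operators $A$ on a complex separable Hilbert space $\hil$ whose spectrum lies in a compact convex set $\Omega$ and which have \emph{linear resolvent growth}:
\begin{equation}\label{lrg}
\|(\lambda-A)^{-1}\|\le \frac{C}{\dist(\lambda,\Omega)},\qquad \lambda\notin\Omega .
\end{equation}
Here necessarily $C\ge1$. For $\Omega=\overline\md$ this is the Kreiss condition. If $K$ is compact, the spectrum of $A+K$ outside $\Omega$ consists of discrete eigenvalues. We denote them by $\lambda_1,\lambda_2,\dots$, repeated according to algebraic multiplicity.

The case $C=1$ is well understood. There (\ref{lrg}) says that the numerical range of $A$ lies in $\Omega$, and Hansmann \cite{H} proved that
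\begin{equation}\label{han}
\sum_j\dist(\lambda_j,\Omega)^p\le\|K\|_p^p,\qquad p\ge1,
\end{equation}
for every $K$ in the Schatten class $\sch_p$. Hansmann and Katriel \cite{HK} applied this, with $p=1$, to rank one perturbations of contractions and obtained a sharp Blaschke type bound for the zeros of Cauchy transforms.

For $C>1$ the proof of (\ref{han}) breaks down. A change of norm does not help, since operators satisfying the Kreiss condition can have unbounded powers \cite{STW,BM}. What is left is the method of perturbation determinants, see \cite{BGK,DHK,FG}. Under (\ref{lrg}) it shows that $\sum_j\dist(\lambda_j,\Omega)^s$ converges for $s>p+1$, so a full power of the distance is lost. The two methods are compared in \cite{DHK2}. Without any assumption on the resolvent, even a rank one perturbation can produce eigenvalues which approach the spectrum arbitrarily slowly \cite{H26}.

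Our main result says that for large $p$ nothing is lost in the exponent.

\begin{thm}\label{thm:1}
There is an absolute constant $c_0$ with the following property. If $A$ satisfies \eqref{lrg} and $p>c_0C^2$, then for all $K\in\sch_p$
\begin{equation}\label{main}
\sum_j\dist(\lambda_j,\Omega)^p\le c\,\|K\|_p^p,
\end{equation}
where $c$ depends only on $p$ and $C$.
\end{thm}

The restriction on $p$ is necessary, and $C^2$ is its correct order. We will see that (\ref{main}) can fail whenever $p$ is smaller than
\[
p_C=\bigl(C+\sqrt{C^2-1}\bigr)^2\in[C^2,4C^2].
\]
For the disk, the same number measures what remains true for small $p$.

\begin{thm}\label{thm:2}
Let $A$ satisfy \eqref{lrg} with $\Omega=\overline\md$.
\begin{enumerate}
\item[(i)] If $p\ge1$, $K\in\sch_p$ and $s>p+1-1/p_C$, then
\[
\sum_j(|\lambda_j|-1)^s\le c\,(1+\|K\|)^{s-p}\,\|K\|_p^p .
\]
\item[(ii)] If $p>p_C$ and $K\in\sch_1$, then $\sum_j(|\lambda_j|-1)^p\le c\,\|K\|_1^p$.
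\end{enumerate}
The constants depend only on $C$ and the exponents.
\end{thm}

\begin{thm}\label{thm:3}
For every $C>1$ there is an operator $A$ satisfying \eqref{lrg} with $\Omega=\overline\md$ such that the following holds.
\begin{enumerate}
\item[(i)] If $p\ge1$ and $1\le s<1+p\,(1-1/p_C)$, then $\sum_j(|\lambda_j|-1)^s=\infty$ for some $K\in\sch_p$. This applies in particular to $s=p<p_C$.
\item[(ii)] If $1\le p<p_C$, then $\|K\|^{-p}\sum_j(|\lambda_j|-1)^p$ is unbounded as $K$ runs over the operators of rank one.
\end{enumerate}
\end{thm}

Thus the critical exponent of convergence for trace class perturbations is exactly
\[
2-\bigl(C-\sqrt{C^2-1}\bigr)^2 .
\]
As $C$ grows from $1$ to $\infty$, it moves from the Blaschke exponent $1$ of (\ref{han}) to the exponent $2$ of the determinant method. Likewise, $p_C$ is the exact threshold in Theorem \ref{thm:2}(ii), which extends the bound of \cite{HK} on zeros of holomorphic functions (Corollary \ref{cor:1}). We do not know whether the threshold in Theorem \ref{thm:1} is $p_C$ as well, and we do not treat the critical exponents themselves.

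Theorem \ref{thm:1} is proved in the next section, and Theorems \ref{thm:2} and \ref{thm:3} in Section \ref{sec:disk}. In both sections the point is that the resolvent is much smaller on average than (\ref{lrg}) suggests.

\section{The proof of Theorem \ref{thm:1}}\label{sec:main}

We write $R(\lambda)=(\lambda-A)^{-1}$. The singular values of a compact operator $X$ are $s_k(X)$, and $n(s,X)$ is the number of those exceeding $s$. The letter $c$ stands for varying constants which depend only on $C$ and the exponents.

We call a compact convex set \emph{round} if it lies between two concentric closed disks of radii $\rho>0$ and $3\rho$. It suffices to prove Theorem \ref{thm:1} for round sets. Indeed, take $\rho>\operatorname{diam}\Omega$ and let $Q_1,\dots,Q_4$ be the squares of side $2\rho$ in the four quadrants with a vertex at $0$. Each set $\Omega+Q_k$ is round and contains $\Omega$, so (\ref{lrg}) holds for it. Moreover, a half-plane containing $\Omega$ contains one of the sets $\Omega+Q_k$. Hence $\dist(\lambda,\Omega)=\max_k\dist(\lambda,\Omega+Q_k)$.

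The proof rests on two lemmas, which are proved in the appendix. The first is a reverse H\"older inequality for operator weights.

\begin{lemma}\label{lem:rh}
Let $U$ be a unitary operator without eigenvalues. Let $G\ge I$ with $G-I\in\sch_1$, and set $G_j=U^jGU^{-j}$. Suppose that for some $\Lambda\ge1$ and all $N\ge1$
\begin{equation}\label{a2}
\frac1N\sum_{j=N}^{2N-1}G_j\le\Lambda\,\Bigl(\frac1N\sum_{j=0}^{N-1}G_j^{-1}\Bigr)^{-1}.
\end{equation}
Then $\tr(G^q-I)\le384\,\Lambda\,\tr(G-I)$, where $q=1+1/(320\Lambda)$.
\end{lemma}

\begin{rem}
Condition (\ref{a2}) is an operator version of Sawyer's one-sided $A_2$ condition \cite{Saw}. For scalar one-sided weights a reverse H\"older inequality is due to Mart\'in-Reyes \cite{MR}. Our $G_j$ do not commute, and we use convexity of trace functions in place of stopping times.
\end{rem}

For a positive invertible operator $G$ we put $\|T\|_G=\|G^{-1/2}TG^{1/2}\|$. This is the operator norm of $T^*$ with respect to the norm $\|G^{1/2}x\|$.

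\begin{lemma}\label{lem:conf}
Let $\Omega$ be round and let $Z$ be a normal operator with spectrum in $\Omega$. Suppose that $\|(\mu-Z)^{-1}\|_G\le C'/\dist(\mu,\Omega)$ for $\mu\notin\Omega$. If $f$ is a conformal map of the interior of $\Omega$ onto $\md$, extended to a homeomorphism of the closures, then $\|f(Z)\|_G\le c_1C'$. Here $c_1\ge1$ is an absolute constant.
\end{lemma}

Let $\Omega_t=\{\lambda:\dist(\lambda,\Omega)\le t\}$ and $\Gamma_t=\partial\Omega_t$. The next estimate is better by a factor $t$ than the one obtained by inserting (\ref{lrg}).

\begin{thm}\label{thm:4}
Let $A$ satisfy \eqref{lrg} with a round set $\Omega$, and let $p>c_0C^2$. Then for all $X\in\sch_p$ and $t>0$
\[
\int_{\Gamma_t}\|R(\lambda)X\|_p^p\,|d\lambda|\le c\,t^{1-p}\,\|X\|_p^p .
\]
\end{thm}

\begin{proof}
Fix $s,t>0$ and, to begin with, an operator $X$ of finite rank. Let $P(\lambda)$ be the spectral projection of $t^2R(\lambda)XX^*R(\lambda)^*$ for the interval $(s^2,\infty)$, and set
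\[
\nu=\frac1t\int_{\Gamma_t}\operatorname{rank}P(\lambda)\,|d\lambda|=\frac1t\int_{\Gamma_t}n(s,tR(\lambda)X)\,|d\lambda| .
\]
Let $Z$ be multiplication by $\lambda$ on $L^2(\Gamma_t;\hil)$. Define $V,W:\hil\to L^2(\Gamma_t;\hil)$ and $G$ by
\[
(V\phi)(\lambda)=P(\lambda)R(\lambda)\phi,\qquad (W\phi)(\lambda)=P(\lambda)\phi,\qquad G=I+tVV^* .
\]
By (\ref{lrg}) and by the choice of $P(\lambda)$,
\begin{equation}\label{nu}
\tr(G-I)=t\|V\|_2^2\le C^2\nu,\qquad s^2\nu\le t\|VX\|_2^2 .
\end{equation}

We are going to verify (\ref{a2}) for this $G$. Let $\mu\notin\Omega_t$ and $d=\dist(\mu,\Omega_t)$, so that $\|R(\mu)\|\le C/(d+t)$. The resolvent identity gives
\begin{equation}\label{inter}
(\mu-Z)^{-1}V=VR(\mu)+(\mu-Z)^{-1}WR(\mu).
\end{equation}
The part of a convex curve inside a disk of radius $r$ has length at most $2\pi r$. Therefore $\|(\mu-Z)^{-1}W\|^2\le\int_{\Gamma_t}|\mu-\lambda|^{-2}|d\lambda|\le4\pi/d$, and the last term in (\ref{inter}) has norm at most $(C/d)\sqrt{\pi/t}$. Taking adjoints, we find for $y=(\bar\mu-Z^*)^{-1}x$ that
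\[
\langle Gy,y\rangle\le\frac{\|x\|^2}{d^2}+\frac{C^2}{d^2}\bigl(\sqrt t\,\|V^*x\|+\sqrt\pi\,\|x\|\bigr)^2\le\frac{(2+\pi)C^2}{d^2}\langle Gx,x\rangle .
\]
So Lemma \ref{lem:conf} applies to the round set $\Omega_t$ with $C'=3C$.

Fix a conformal map $f$ of the interior of $\Omega_t$ onto $\md$ and let $U=f(Z)$. This is a unitary operator without eigenvalues. For $w\in\md$ put
\begin{equation}\label{moeb}
b_w(z)=\frac{z-\bar w}{1-wz},\qquad\text{so that}\qquad\frac1{1-wz}=\frac{1+w\,b_w(z)}{1-|w|^2}.
\end{equation}
Applying Lemma \ref{lem:conf} to $b_w\circ f$ we obtain, with $C_1=3c_1C$,
\begin{equation}\label{kreissU}
\|(I-wU)^{-1}\|_G\le\frac{C_1}{1-|w|},\qquad w\in\md .
\end{equation}

Now fix $N$ and a vector $x$. Let $H=\sum_{j=0}^{N-1}G_j^{-1}$, and let $x_j=G_j^{-1}H^{-1}x$ for $0\le j<N$ and $x_j=0$ for $j\ge N$. Then $\sum_jx_j=x$. For $r=1-1/(2N)$ and $\zeta\in\mt$,
\[
(I-r\zeta U^*)^{-1}\sum_{j\ge0}(r\zeta U^*)^jx_j=\sum_{k\ge0}(r\zeta U^*)^k(x_0+\dots+x_k).
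\]
We apply $G^{1/2}$, use (\ref{kreissU}), and integrate the squared norms over $\zeta$. By Parseval's identity,
\[
\sum_{k=N}^{2N-1}r^{2k}\langle G_kx,x\rangle\le4N^2C_1^2\sum_{j=0}^{N-1}\langle G_jx_j,x_j\rangle=4N^2C_1^2\,\langle H^{-1}x,x\rangle .
\]
Since $r^{2N-1}\ge1/e$, this is (\ref{a2}) with $\Lambda=4e^2C_1^2$.

Let $q$ be as in Lemma \ref{lem:rh} and let $p_0=2q/(q-1)=2+640\Lambda$. Then $p_0\le c_0C^2$ for an absolute constant $c_0$, which we now fix. Lemma \ref{lem:rh} and (\ref{nu}) give $\|tV^*V\|_q^q\le\tr(G^q-I)\le c\nu$. By H\"older's inequality,
\[
s^2\nu\le\tr(tV^*VXX^*)\le(c\nu)^{1/q}\|X\|_{p_0}^2 .
\]
As $\nu$ is finite, we have shown that
\begin{equation}\label{weak}
\frac1t\int_{\Gamma_t}n(s,tR(\lambda)X)\,|d\lambda|\le c\,s^{-p_0}\|X\|_{p_0}^{p_0}.
\end{equation}

Finally let $X\in\sch_p$, and let $X_s$ be the part of its singular value decomposition with $s_k(X)>s/(2C)$. Then $n(s,tR(\lambda)X)\le n(s/2,tR(\lambda)X_s)$ on $\Gamma_t$. Since $p>p_0$, estimate (\ref{weak}) yields
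\[
\frac1t\int_{\Gamma_t}\|tR(\lambda)X\|_p^p\,|d\lambda|\le c\int_0^\infty s^{p-1-p_0}\sum_{s_k(X)>s/(2C)}s_k(X)^{p_0}\,ds\le c\,\|X\|_p^p .\qedhere
\]
\end{proof}

To pass from resolvents to eigenvalues we use the regularized determinants $\det_k$. For $p\ge1$ and $k=\lceil p\rceil$ they satisfy
\begin{equation}\label{det}
\log|{\det}_k(I-F)|\le c\,\|F\|_p^p ,
\end{equation}
see \cite{DS} Lemma XI.9.22. Moreover, if $B$ is bounded and $K\in\sch_p$, then $\det_k(I-(\lambda-B)^{-1}K)$ is holomorphic on the unbounded component of the resolvent set of $B$. Its zeros there are the eigenvalues of $B+K$, and their orders are the algebraic multiplicities, see \cite{GK} Chapter IV and \cite{DHK2}.

\begin{proof}[Proof of Theorem \ref{thm:1}]
We may assume that $\Omega$ is round. Choose $r$ with $c_0C^2<r<p$ and fix $t>0$. Write $K=K_1+K_2$, where $K_1$ is the part of the singular value decomposition with $s_k(K)>t/(4C)$. Outside $\Omega_{t/2}$ we have $\|R(\lambda)K_2\|\le1/2$, so
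\[
F(\lambda)=(\lambda-A-K_2)^{-1}K_1=(I-R(\lambda)K_2)^{-1}R(\lambda)K_1
\]
is holomorphic there. The zeros of $h=\det_{\lceil r\rceil}(I-F)$ are the $\lambda_j$ outside $\Omega_{t/2}$, and $\log|h|\le c\|R(\lambda)K_1\|_r^r$ by (\ref{det}). Since $\lceil r\rceil\ge3$, we also have $\log|h(\lambda)|=O(|\lambda|^{-3})$ at infinity.

The function $u=\dist(\cdot,\Omega_t)^2$ is convex and its gradient is $2$-Lipschitz, so $0\le\Delta u\le4$. We test the distribution $\Delta\log|h|$ against $u(\lambda)\chi(\lambda/\rho)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$. The terms containing derivatives of $\chi$ contribute $O(1/\rho)$. Letting $\rho\to\infty$ and using the coarea formula and Theorem \ref{thm:4}, we obtain
\[
\sum_ju(\lambda_j)\le c\int_t^\infty\int_{\Gamma_s}\|R(\lambda)K_1\|_r^r\,|d\lambda|\,ds\le c\,t^{2-r}\|K_1\|_r^r .
\]
Consequently
\[
\#\{j:\dist(\lambda_j,\Omega)>2t\}\le c\,t^{-r}\sum_{s_k(K)>t/(4C)}s_k(K)^r .
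\]
Multiplying by $t^{p-1}$ and integrating over $t>0$ gives (\ref{main}).
\end{proof}

\section{The unit disk}\label{sec:disk}

In this section $\Omega=\overline\md$ and $\res(w)=(I-wA)^{-1}$, so that (\ref{lrg}) reads
\begin{equation}\label{kreiss}
\|\res(w)\|\le\frac{C}{1-|w|},\qquad w\in\md .
\end{equation}
Normalized Lebesgue measure on $\mt$ is denoted by $m$. The number $p_C$ enters through the M\"obius maps $b_w$ of (\ref{moeb}).

\begin{lemma}\label{lem:moeb}
If $A$ satisfies \eqref{kreiss} and $0<|w|<1$, then
\[
|w|\,\|b_w(A)\|\le\sqrt{p_C}+(1-|w|)\,C .
\]
\end{lemma}

\begin{proof}
By rotation we may take $w>0$. Let $B=A-I$ and $\kappa=\sqrt{1-C^{-2}}$, and let $\|x\|=1$. For $t>0$ we have $\|(t-B)x\|\ge t/C$, that is,
\[
\kappa^2t^2-2t\re\langle Bx,x\rangle+\|Bx\|^2\ge0 .
\]
As this holds for all $t>0$, we get $\re\langle Bx,x\rangle\le\kappa\|Bx\|$. Hence $2t\re\langle Bx,x\rangle\le\kappa(t^2+\|Bx\|^2)$, and so
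\[
\|(t+B)x\|^2\le\frac{1+\kappa}{1-\kappa}\,\|(t-B)x\|^2=p_C\,\|(t-B)x\|^2 .
\]
It remains to note that for $t=1/w-1$
\[
w\,b_w(A)=(t+B)(t-B)^{-1}-(1-w)\,t\,(t-B)^{-1}.\qedhere
\]
\end{proof}

That the Kreiss condition improves on average in Hilbert space is known from \cite{BM,CCEL}, where a logarithmic gain in the growth of powers is obtained. We need the following counterpart of Theorem \ref{thm:4} for single vectors. Its proof combines Hersch's balancing argument \cite{Her} with a second order expansion familiar from hypercontractivity \cite{Jan}.

\begin{thm}\label{thm:5}
Let $A$ satisfy \eqref{kreiss} and let $p>p_C$. Then for $\phi\in\hil$ and $0<r<1$
\[
\int_\mt\|\res(r\zeta)\phi\|^{2p}\,m(d\zeta)\le c\,(1-r)^{1-2p}\,\|\phi\|^{2p}.
\]
\end{thm}

\begin{proof}
Choose $M>0$ with $p_C<M^2<p$. The operator $T=rA$ also satisfies (\ref{kreiss}). By Lemma \ref{lem:moeb} there is a $\delta\in(0,1)$, depending only on $C$ and $M$, such that $\|b_w(T)\|\le M$ whenever $1-|w|\le\delta$. Let $E\subset\mt$ be an arc of length $\delta/2$. It is enough to show that
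\[
V:\hil\to L^{2p}(E,m;\hil),\qquad(V\phi)(\zeta)=(I-\zeta T)^{-1}\phi,
\]
has norm at most $c\eta$, where $\eta=2C(1-r)^{-1+1/(2p)}$.

Let $\|\phi\|=1$, and let $\mu$ be the probability measure on $E$ proportional to $\|(V\phi)(\zeta)\|^{2p}m(d\zeta)$. As $\mu$ has no atoms, the map $w\mapsto\int b_w(\bar\zeta)\,\mu(d\zeta)$ extends continuously to $\overline\md$, with value $-\bar w$ for $w\in\mt$. It therefore has a zero $w\in\md$. Put $b(\zeta)=b_w(\bar\zeta)$. This function is unimodular and has mean zero, so $b(E)$ has diameter at least $1$. Since $|b_w'|\le2/(1-|w|)$ on $\mt$, it follows that $1-|w|\le\delta$, and thus $\|b_w(T)\|\le M$.

A direct computation shows that
\[
\bigl(bV\phi-Vb_w(T)\phi\bigr)(\zeta)=\frac{(1-|w|^2)\,\bar\zeta}{1-w\bar\zeta}\,\res(rw)\phi .
\]
Because $\int_\mt|1-w\bar\zeta|^{-2p}m(d\zeta)\le(1-|w|)^{1-2p}$, the $L^{2p}$ norm of this function is at most $2C(1-|w|)^{1/(2p)}/(1-r|w|)\le\eta$. So for all $z\in\mc$
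\begin{equation}\label{pert}
\|(1+zb)V\phi\|_{L^{2p}}\le\|V\|\,\|\phi+zb_w(T)\phi\|+|z|\eta .
\end{equation}
Since $\int b\,d\mu=0$, we have for $|z|=s\le1/2$
\[
\Bigl(\int|1+zb|^{2p}d\mu\Bigr)^{1/p}=1+ps^2+(p-1)\re\Bigl(z^2\!\int b^2d\mu\Bigr)+O(s^3),
\]
with an error depending only on $p$. We take quadratic means over $|z|=s$ in (\ref{pert}), and then the supremum over $\phi$. For small $s$ this gives
\[
\|V\|\sqrt{1+ps^2-cs^3}\le\|V\|\sqrt{1+M^2s^2}+s\eta .
\]
As $p>M^2$, a sufficiently small fixed $s$ yields $\|V\|\le c\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Using the polar decomposition, write $K=K_1K_2$ with $s_k(K_1)=s_k(K_2)=s_k(K)^{1/2}$. Set
\[
F(w)=wK_2\res(w)K_1,\qquad\text{so that}\qquad F'(w)=K_2\res(w)\cdot\res(w)K_1 .
\]
We claim that
\begin{equation}\label{deriv}
\int_\mt\|F'(r\zeta)\|_p^p\,m(d\zeta)\le c\,(1-r)^{\theta-2p}D^p
\end{equation}
in each of the following two cases:
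\begin{enumerate}
\item[(a)] $p\ge1$, $0<\theta<1/p_C$ and $D=\|K\|_p$;
\item[(b)] $p>p_C$, $\theta=1$ and $D=\|K\|_1$.
\end{enumerate}
Theorem \ref{thm:5} applies to left multiplication by $A$, and by $A^*$, on the Hilbert space $\sch_2$. Since $\|F'\|_p\le\|K_2\res\|_2\|\res K_1\|_2$, this settles (b). In case (a), Theorem \ref{thm:5} with the exponent $1/\theta$ and H\"older's inequality give
\[
\int_\mt\|\res(r\zeta)X\|_2^2\,m(d\zeta)\le c\,(1-r)^{\theta-2}\|X\|_2^2 .
\]
For a contraction $T$ and a compact $B\ge0$ we have $\tr(TBT^*)^p\le\tr(TB^pT^*)$, by Jensen's inequality applied to each eigenvector of $TBT^*$. Hence
\[
\|\res K_1\|_{2p}^{2p}\le\|\res\|^{2p-2}\,\|\res\,(K_1K_1^*)^{p/2}\|_2^2 ,
\]
and the mean of the left side over $|w|=r$ is at most $c(1-r)^{\theta-2p}\|K\|_p^p$. The same holds for $K_2\res$, and (\ref{deriv}) follows from $\|F'\|_p\le\|K_2\res\|_{2p}\|\res K_1\|_{2p}$.

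In both cases $\theta<p$. Integrating along radii and using Minkowski's inequality, we find
\[
\int_\mt\|F(r\zeta)\|_p^p\,m(d\zeta)\le c\,r^p(1-r)^{\theta-p}D^p .
\]
The function $\det_{\lceil p\rceil}(I-F(w))=\det_{\lceil p\rceil}(I-w\res(w)K)$ equals $1$ at the origin, and its zeros are the numbers $1/\lambda_j$. Jensen's formula with $r=1/(1+t)$ and (\ref{det}) therefore give
\begin{equation}\label{count}
\#\{j:|\lambda_j|-1>2t\}\le c\,t^{-p}(1+1/t)^{1-\theta}D^p,\qquad t>0 .
\end{equation}
Moreover, $|\lambda_j|-1\le C\|K\|$ by the Neumann series. To obtain (i) we use case (a) with $\theta>p+1-s$, multiply (\ref{count}) by $t^{s-1}$ and integrate over $0<t<C\|K\|$. To obtain (ii) we use case (b), with $p$ replaced by a number in $(p_C,p)$, and integrate against $t^{p-1}$ over the same interval.
\end{proof}

The perturbation determinant of $K=-\langle\cdot,\psi\rangle\phi$ is the function $h$ below, evaluated at $w=1/\lambda$. So Theorem \ref{thm:2}(ii) contains the following bound on zeros.

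\begin{cor}\label{cor:1}
Let $A$ satisfy \eqref{kreiss}, let $\phi,\psi\in\hil$, and set
\[
h(w)=1+w\langle(I-wA)^{-1}\phi,\psi\rangle,\qquad w\in\md .
\]
Then for $p>p_C$ the zeros $z_j$ of $h$, repeated according to order, satisfy
\[
\sum_j\bigl(|z_j|^{-1}-1\bigr)^p\le c\,\|\phi\|^p\|\psi\|^p .
\]
\end{cor}

For contractions this holds with $p=c=1$, by \cite{HK} Theorem 1. Theorem \ref{thm:3}(ii) shows that in general $p_C$ cannot be lowered.

We now turn to the examples. Weighted shifts of the shape used below appear in Bonilla and M\"uller \cite{BM}. What we need in addition is precise control of the Kreiss constant.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Fix $a$ with $1/p_C<a<1$. Then $C_a=(1+a)/(2\sqrt a)$ satisfies $p_{C_a}=1/a$, so $1<C_a<C$. Let $\omega_0=1$ and
\[
\omega_k=\frac{k!}{a(a+1)\cdots(a+k-1)}\asymp k^{1-a},\qquad k\ge1 .
\]
Let $S$ be multiplication by $z$ on the space of power series $f=\sum f_kz^k$ with norm $\|f\|^2=\sum\omega_k|f_k|^2$. We first show that $S$ satisfies (\ref{kreiss}) with the constant $C_a$.

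Put $\theta_k=k/(a(k+a))$. Then
\[
|f_k+f_{k-1}|^2\le(1+\theta_k)|f_k|^2+(1+\theta_k^{-1})|f_{k-1}|^2,\qquad k\ge1,
\]
and
\[
1+\theta_k+(1+\theta_{k+1}^{-1})\,\frac{\omega_{k+1}}{\omega_k}=2+a+\frac1a=4C_a^2,\qquad k\ge0 .
\]
Hence $\|I+S\|\le2C_a$. By rotation invariance,
\[
\|I+wS\|\le1-|w|+2|w|C_a\le(1+|w|)\,C_a,\qquad w\in\md .
\]
The reproducing kernel of our space is $(1-z\bar\zeta)^{-a}$. Therefore $f\mapsto(b_w')^{a/2}\,f\circ b_w$ is unitary, and $b_w(S)$ is unitarily equivalent to $S$. Now (\ref{moeb}) gives $\|(I-wS)^{-1}\|\le C_a/(1-|w|)$.

Let $S_n$ be the compression of $S$ to the polynomials of degree less than $n$. Their orthogonal complement is invariant under $S$, so $S_n$ obeys the same resolvent bound. Let $P$ be the orthogonal projection onto $\mc z^{n-1}$ and define
\[
A_n=\begin{pmatrix}S_n&0\\ \delta P&S_n^*\end{pmatrix},\qquad\delta=a\,(C-C_a).
\]
The off-diagonal block of $(I-wA_n)^{-1}$ is $\delta w(I-wS_n^*)^{-1}P(I-wS_n)^{-1}$. Its norm is
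\begin{equation}\label{off}
\delta|w|\sum_{j=0}^{n-1}|w|^{2j}\,\frac{\omega_{n-1}}{\omega_{n-1-j}} .
\end{equation}
The quotients in this sum increase with $j$, and their mean is $(n-1+a)/(na)\le1/a$. By Chebyshev's sum inequality, (\ref{off}) is at most $(C-C_a)/(1-|w|)$. Thus $A_n$ satisfies (\ref{kreiss}) with the constant $C$.

In a suitably ordered orthonormal basis, $A_n$ is a weighted shift on $\mc^{2n}$, and the product of its weights is $\delta\omega_{n-1}$. Let $K_n$ send the last basis vector to $2/(\delta\omega_{n-1})$ times the first one, and all others to $0$. Then $K_n$ has rank one, and the characteristic polynomial of $A_n+K_n$ is $\lambda^{2n}-2$. Hence, as $n\to\infty$,
\begin{equation}\label{ex}
\|K_n\|\asymp n^{a-1},\qquad\sum_j(|\lambda_j|-1)^s\asymp n^{1-s}.
\end{equation}

Let $A$ be the orthogonal sum of countably many copies of each $A_n$, for all $n$ and all rational $a\in(1/p_C,1)$. Assertion (ii) follows from (\ref{ex}) with $s=p$ and $a<1/p$. For (i) we choose $a$ with $s<1+p(1-a)$, and for each $n=2,4,8,\dots$ we perturb $\lceil n^{s-1}\rceil$ copies of $A_n$ by $K_n$. By (\ref{ex}) the resulting $K$ belongs to $\sch_p$, while the contribution of each $n$ to the eigenvalue sum is bounded away from zero.
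\end{proof}

\begin{rem}
The gain over the determinant method is peculiar to linear growth. Suppose only that $\|\res(w)\|\le C(1-|w|)^{-\gamma}$ with $\gamma>1$. Then (\ref{det}) and Jensen's formula show that $\sum_j(|\lambda_j|-1)^s$ converges for $K\in\sch_p$ and $s>1+\gamma p$. This exponent cannot be lowered. To see this, repeat the construction above with $\omega_k=(k+1)^\gamma$ and $\delta=1$, and write $y=1-|w|$. The entry of $(I-wS_n)^{-1}$ in position $(j+l,j)$ has modulus at most
\[
2^{\gamma/2}|w|^l+2^{\gamma/2}|w|^l\bigl(l/(j+1)\bigr)^{\gamma/2}.
\]
The first term defines a matrix of norm $O(y^{-1})$, and the second a matrix of Hilbert--Schmidt norm $O(y^{-(\gamma+1)/2})$. Splitting (\ref{off}) at $j=n/2$ bounds it by $O(y^{-1}+|w|^nn^\gamma)$. So $\|(I-wA_n)^{-1}\|=O(y^{-\gamma})$, uniformly in $n$. Since now $\|K_n\|\asymp n^{-\gamma}$, we obtain divergent sums for every $s<1+\gamma p$.
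\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:rh}]
Put $\theta=1/(8\Lambda)$ and $\eps=q-1=\theta/40$. On the convex set $\mathcal P$ of operators $X\ge I$ with $X-I\in\sch_1$ we define $\tau(X)=\tr(X^q-I)$. Along a segment in $\mathcal P$ with direction $Y$, the first derivative of $\tau$ at $X$ is $q\tr(X^\eps Y)$. By the integral formula for $x^\eps$, the second derivative is
\[
Q_X(Y)=q\,\frac{\sin\pi\eps}{\pi}\int_0^\infty\tr\bigl[\bigl((t+X)^{-1}Y\bigr)^2\bigr]\,t^\eps\,dt .
\]
For every positive invertible $X$ this is a nonnegative quadratic form in the selfadjoint operator $Y$. It decreases when $X$ increases, and $Q_{\rho X}=\rho^{\eps-1}Q_X$ for $\rho>0$. Computing in an eigenbasis of $X\in\mathcal P$, we also see that
\begin{equation}\label{hess}
Q_X(Y)\le q\eps\tr(X^{\eps-1}Y^2)\le q\eps\tr(X^\eps YX^{-1}Y).
\end{equation}
Here the first step is the inequality between the geometric and arithmetic means, and the second is $(x^\eps-y^\eps)(y^{-1}-x^{-1})\ge0$. We will use freely that $x^\eps$ is operator monotone.

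Let $\alpha(X)=U^*XU$. If $T=\sum_kt_k\alpha^k$ with $t_k\ge0$ and $\sum_kt_k=1$, then Taylor's formula and $\tau\circ\alpha=\tau$ give
\begin{equation}\label{gap}
\tau(X)-\tau(TX)=\sum_kt_k\int_0^1(1-s)\,Q_{(1-s)TX+s\alpha^kX}(\alpha^kX-TX)\,ds\ \ge0 .
\end{equation}

\emph{Step 1: arithmetic and harmonic means.} For $n\ge0$ let
\[
a_n=2^{-n}\sum_{0\le j<2^n}\alpha^jG,\qquad g_n=\Bigl(2^{-n}\sum_{0\le j<2^n}\alpha^j(G^{-1})\Bigr)^{-1},\qquad\alpha_n=\alpha^{2^n}.
\]
The harmonic mean is at most the arithmetic mean. Together with (\ref{a2}), to which we apply $\alpha^{2N-1}$ with $N=2^n$, this gives
\begin{equation}\label{means}
I\le g_n\le a_n\le\Lambda\,\alpha_ng_n .
\end{equation}
Clearly $a_{n+1}=\frac12(1+\alpha_n)a_n$. Put $\bar g=\frac12(1+\alpha_n)g_n$ and $Y=\frac12(1-\alpha_n)g_n$. Then $g_{n+1}$ is the harmonic mean of $\bar g+Y$ and $\bar g-Y$, so
\[
g_{n+1}=\bar g-D_n,\qquad D_n=Y\bar g^{-1}Y\ge0 .
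\]
For $0\le s\le1$ the operators $\bar g\pm sY$ and $\bar g-sD_n$ are all at least $(1-s)\bar g$. Since $\int_0^1(1-s)^\eps ds=1/q$, we obtain from (\ref{gap}) and (\ref{hess})
\[
\tau(g_n)-\tau(\bar g)\le\eps\tr(\bar g^\eps D_n),
\]
whereas
\[
\beta_n:=\tau(\bar g)-\tau(g_{n+1})=q\int_0^1\tr\bigl[(\bar g-sD_n)^\eps D_n\bigr]ds\ge\tr(\bar g^\eps D_n).
\]
Therefore
\begin{equation}\label{step1}
0\le\tau(g_n)-\tau(g_{n+1})\le(1+\eps)\beta_n .
\end{equation}

\emph{Step 2: removing the shift in \eqref{means}.} Define the averages
\[
E_n=(2-\alpha_n)^{-1}=\sum_{k\ge0}2^{-k-1}\alpha_n^k,\qquad T_n=\tfrac12(1+\alpha_nE_{n+1}).
\]
Since $\alpha_{n+1}=\alpha_n^2$, they satisfy $T_nE_n=\frac12E_{n+1}(1+\alpha_n)$. Let $u_n=E_na_n$ and $v_n=E_ng_n$. Then
\[
T_nu_n=u_{n+1},\qquad T_nv_n=v_{n+1}+E_{n+1}D_n .
\]
As $E_n\alpha_nX\le2E_nX$ for $X\ge0$, inequality (\ref{means}) gives
\begin{equation}\label{comp}
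v_n\le u_n\le2\Lambda v_n .
\end{equation}
Set $J_n(X)=\tau(X)-\tau(T_nX)$ and
\[
\gamma_n=\tau(T_nv_n)-\tau(v_{n+1})=q\int_0^1\tr\bigl[\bigl(E_{n+1}(g_{n+1}+sD_n)\bigr)^\eps E_{n+1}D_n\bigr]ds .
\]
We expand the factor $E_{n+1}D_n$, and in its $k$-th term we use $E_{n+1}X\ge2^{-k-1}\alpha_{n+1}^kX$ for $X\ge0$. By (\ref{step1}) and $2^q-1\le1+2\eps$, this yields
\begin{equation}\label{step2}
\gamma_n\ge\sum_{k\ge0}2^{-(k+1)q}\beta_n=\frac{\beta_n}{2^q-1}\ge(1-3\eps)\bigl(\tau(g_n)-\tau(g_{n+1})\bigr).
\end{equation}

\emph{Step 3: summing over the scales.} By the mean ergodic theorem, $a_n-I$ converges in $\sch_2$ to a compact selfadjoint operator commuting with $U$. The limit is $0$, because $U$ has no eigenvalues. Fix $N$ with $a_N\le2I$, and put
\[
\mathcal E=\tau(G),\qquad B=3\tr(G-I).
\]
We have $u_N\le2I$ and $\tr(a_N-I)=\tr(u_N-I)=\tr(G-I)$. Since $x^q-1\le3(x-1)$ on $[1,2]$, it follows that $\tau(X)\le B$ whenever $I\le X\le a_N$ or $I\le X\le u_N$.

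In the rest of the proof all sums run over $0\le n<N$. Note that $g_0=G$ and $u_0=v_0=E_0G$, so $\tau(v_0)\le\mathcal E$ by (\ref{gap}). Summing (\ref{step2}) and the identity $\tau(v_n)-\tau(v_{n+1})=\gamma_n+J_n(v_n)$, we find
\begin{equation}\label{chain}
(1-3\eps)\mathcal E-B\le\sum\gamma_n\le\sum\bigl(\gamma_n+J_n(v_n)\bigr)\le\tau(v_0)\le\mathcal E .
\end{equation}
Together with $J_n(u_n)=\tau(u_n)-\tau(u_{n+1})$, this shows that
\begin{equation}\label{sums}
\sum\gamma_n\le\mathcal E,\qquad\sum J_n(v_n)\le3\eps\mathcal E+B,\qquad\sum J_n(u_n)\le\mathcal E .
\end{equation}

\emph{Step 4: mixing the two means.} Let $w_n=\theta u_n+(1-\theta)v_n$. By (\ref{comp}),
\[
\frac{u_n}{2\Lambda}\le v_n\le w_n\le\frac54\,v_n,\qquad w_n\le u_n .
\]
These inequalities pass to the corresponding base points in (\ref{gap}). From the properties of $Q$ we therefore get
\[
J_n(w_n)\le2\theta^2(2\Lambda)^{1-\eps}J_n(u_n)+2J_n(v_n)\le\frac\theta2J_n(u_n)+2J_n(v_n).
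\]
Furthermore $T_nw_n=w_{n+1}+(1-\theta)E_{n+1}D_n$, and
\[
w_{n+1}+s(1-\theta)E_{n+1}D_n\le\tfrac54\,(v_{n+1}+sE_{n+1}D_n),\qquad0\le s\le1 .
\]
Comparing with the integral for $\gamma_n$, we see that
\[
\tau(T_nw_n)-\tau(w_{n+1})\le(1-\theta)(5/4)^\eps\gamma_n\le(1-\theta+\eps)\gamma_n .
\]
We add the two estimates and sum over $n$, using (\ref{sums}). Since $w_0=v_0$ and $\tau(w_N)\le B$, inequality (\ref{chain}) gives
\[
(1-3\eps)\mathcal E-2B\le\tau(w_0)-\tau(w_N)\le\Bigl(1-\frac\theta2+7\eps\Bigr)\mathcal E+2B .
\]
As $10\eps=\theta/4$, we conclude that $\mathcal E\le16B/\theta=384\Lambda\tr(G-I)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conf}]
We use Dyn'kin's method of pseudoanalytic extension \cite{Dyn}. After an affine change of variable, $\overline\md\subset\Omega\subset3\overline\md$. In this proof all constants are absolute, and $d^2z$ is area measure.

The inverse map $\psi=f^{-1}$ is convex, so $\re(1+w\psi''/\psi')>0$ on $\md$, see \cite{Dur} Theorem 2.11. By the Herglotz theorem, $\psi''(w)/\psi'(w)=2\int_\mt(\zeta-w)^{-1}\sigma(d\zeta)$ with a probability measure $\sigma$. Hence
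\[
\int_\Omega|f''|\,d^2z=\int_\md|\psi''/\psi'|\,d^2w\le c .
\]
For $0<r<1$ the function $g(z)=f(rz)$ is holomorphic near $\Omega$, and it satisfies $|g|\le1$ and $\int_\Omega|g''|\,d^2z\le c$.

Let $\rho(z)=\inf\{t>0:z\in t\Omega\}$. This function is $1$-Lipschitz and $|z|/3\le\rho(z)\le|z|$. The reflection $z^*=(2/\rho(z)-1)z$ is an involution of $\{1/2\le\rho\le3/2\}$ with bounded derivatives. For $1<\rho(z)<3/2$ we have $z^*\in\Omega$ and
\[
|z-z^*|\le6(\rho(z)-1)\le6\dist(z,\Omega).
\]
Define a Lipschitz function $F$ on $\mc$ by $F=g$ on $\Omega$, $F=0$ where $\rho\ge3/2$, and
\[
F(z)=\min\{1,6-4\rho(z)\}\,\bigl[g(z^*)+g'(z^*)(z-z^*)\bigr],\qquad1<\rho(z)<3/2 .
\]
The $\bar\partial$-derivative of the bracket is $g''(z^*)(z-z^*)\,\bar\partial z^*$. The first factor is constant for $\rho\le5/4$. For $\rho(z)\ge5/4$ both $z$ and $z^*$ have distance at least $1/4$ from $\partial\Omega$, so the bracket is bounded there by Cauchy's estimate. Altogether,
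\[
\int_{\mc\setminus\Omega}\frac{|\bar\partial F(\mu)|}{\dist(\mu,\Omega)}\,d^2\mu\le c+c\int_\Omega|g''|\,d^2z\le c .
\]
By the Cauchy--Pompeiu formula and the spectral theorem,
\[
g(Z)=-\frac1\pi\int_{\mc\setminus\Omega}\bar\partial F(\mu)\,(\mu-Z)^{-1}\,d^2\mu .
\]
Thus $\|f(rZ)\|_G\le c_1C'$. Since $f(rZ)\to f(Z)$ in norm as $r\to1$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} A.~Bonilla and V.~M\"uller, Kreiss bounded and uniformly Kreiss bounded operators, \emph{Rev. Mat. Complut.} 34 (2021), 469--487.

\bibitem{BGK} A.~Borichev, L.~Golinskii and S.~Kupin, A Blaschke-type condition and its application to complex Jacobi matrices, \emph{Bull. Lond. Math. Soc.} 41 (2009), 117--123.

\bibitem{CCEL} G.~Cohen, C.~Cuny, T.~Eisner and M.~Lin, Resolvent conditions and growth of powers of operators, \emph{J. Math. Anal. Appl.} 487 (2020), 124035.

\bibitem{DHK} M.~Demuth, M.~Hansmann and G.~Katriel, On the discrete spectrum of non-selfadjoint operators, \emph{J. Funct. Anal.} 257 (2009), 2742--2759.

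\bibitem{DHK2} M.~Demuth, M.~Hansmann and G.~Katriel, Eigenvalues of non-selfadjoint operators: a comparison of two approaches, \emph{Oper. Theory Adv. Appl.} 232 (2013), 107--163.

\bibitem{DS} N.~Dunford and J.~T.~Schwartz, \emph{Linear Operators, Part II}, Interscience, 1963.

\bibitem{Dur} P.~L.~Duren, \emph{Univalent Functions}, Springer, 1983.

\bibitem{Dyn} E.~M.~Dyn'kin, The pseudoanalytic extension, \emph{J. Anal. Math.} 60 (1993), 45--70.

\bibitem{FG} S.~Favorov and L.~Golinskii, Blaschke-type conditions on unbounded domains, generalized convexity, and applications in perturbation theory, \emph{Rev. Mat. Iberoam.} 31 (2015), 1--32.

\bibitem{GK} I.~C.~Gohberg and M.~G.~Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., 1969.

\bibitem{H} M.~Hansmann, An eigenvalue estimate and its application to non-selfadjoint Jacobi and Schr\"odinger operators, \emph{Lett. Math. Phys.} 98 (2011), 79--95.

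\bibitem{H26} M.~Hansmann, Prescribed spectral configurations under rank-one perturbations, arXiv:2610.33630 (2026).

\bibitem{HK} M.~Hansmann and G.~Katriel, From spectral theory to bounds on zeros of holomorphic functions, \emph{Bull. Lond. Math. Soc.} 45 (2013), 103--110.

\bibitem{Her} J.~Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, \emph{C. R. Acad. Sci. Paris S\'er. A} 270 (1970), 1645--1648.

\bibitem{Jan} S.~Janson, On hypercontractivity for multipliers on orthogonal polynomials, \emph{Ark. Mat.} 21 (1983), 97--110.

\bibitem{MR} F.~J.~Mart\'in-Reyes, New proofs of weighted inequalities for the one-sided Hardy--Littlewood maximal functions, \emph{Proc. Amer. Math. Soc.} 117 (1993), 691--698.

\bibitem{Saw} E.~Sawyer, Weighted inequalities for the one-sided Hardy--Littlewood maximal functions, \emph{Trans. Amer. Math. Soc.} 297 (1986), 53--61.

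\bibitem{STW} M.~N.~Spijker, S.~Tracogna and B.~D.~Welfert, About the sharpness of the stability estimates in the Kreiss matrix theorem, \emph{Math. Comp.} 72 (2003), 697--713.

\end{thebibliography}

\end{document}
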